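\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\IL}{\mathbb L}
\newcommand{\IC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\loja}{\L ojasiewicz}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Sharp cooling thresholds]{Sharp cooling thresholds for the almost sure convergence of gradient diffusions}
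\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dereich and Kassing proved that bounded solutions of a gradient-like SDE on a \loja\ landscape converge almost surely if the diffusivity is $\cO(t^{-\sigma})$ for some $\sigma>1$. We determine how slowly the noise may decay. In their setting, a nonincreasing bound $\sigma_t$ on the diffusivity guarantees convergence if and only if $\int\sigma_t\,dt<\infty$. The Langevin equation $dX_t=-\nabla F(X_t)\,dt+\sigma_t\,dW_t$ may be cooled much more slowly. For $C^2$-functions with \loja\ exponent $\theta\in(\frac12,1)$, the schedule $(t+1)^{-\sigma}$ guarantees convergence in all dimensions if and only if $\sigma\ge\theta$. For real analytic functions, a nonincreasing schedule guarantees convergence if and only if $\int\sigma_t^2\,dt<\infty$. The main tool is a pathwise energy inequality that comes from reversibility.
\end{abstract}

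\maketitle

\section{Introduction}

Let $(W_t)_{t\ge0}$ be a multidimensional Brownian motion with respect to a complete, right-continuous filtration $(\mathcal F_t)_{t\ge0}$, and let $F:\R^d\to\R$ be a $C^2$-function with gradient $f:=\nabla F$. We ask when an $\R^d$-valued continuous semimartingale with
\begin{align}\label{SDE}
dX_t=\alpha_t\,dt+\beta_t\,dW_t
\end{align}
converges, given that the coefficients are progressive and $\alpha_t$ resembles $-f(X_t)$. The principal example is the \emph{Langevin equation}
\begin{align}\label{Lan}
dX_t=-f(X_t)\,dt+\sigma_t\,dW_t .
\end{align}
Here $W$ is $d$-dimensional and $(\sigma_t)_{t\ge0}$ is a \emph{cooling schedule}, by which we mean a deterministic, positive, nonincreasing and right-continuous function. Following Dereich and Kassing \cite{DK22}, we work on the events
$$
\IL:=\Bigl\{\sup_{t\ge0}|X_t|<\infty\Bigr\}
$$
and
\begin{align*}
\IC:=\Bigl\{&\exists\rho>0:\ \langle f(X_t),-\alpha_t\rangle\ge\rho|f(X_t)|^2\text{ and }|f(X_t)|\ge\rho|\alpha_t|\text{ for large }t,\\
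&\int_0^\infty|\beta_t|^2\,dt<\infty,\ \limsup_{t\to\infty}|\beta_t|<\infty\Bigr\}.
\end{align*}
For (\ref{Lan}) with a square integrable schedule, $\IC$ is the whole probability space. By \cite[Theorem~1.1]{DK22}, almost surely on $\IC\cap\IL$,
\begin{align}\label{basic}
F(X_t)\text{ converges},\qquad f(X_t)\to0,\qquad\int_0^\infty|f(X_t)|^2\,dt<\infty.
\end{align}
The process may still wander along a continuum of critical points. For the gradient flow this is excluded by the following property, which all real analytic functions have \cite{Loj84}.

\begin{defi}
$F$ is a \emph{\loja-function} if for each critical point $x$ there are $c>0$ and $\theta\in[\frac12,1)$ such that $|f(y)|\ge c|F(y)-F(x)|^\theta$ for all $y$ near $x$. If the same $\theta$ can be used at all critical points, we say that $F$ \emph{has exponent} $\theta$.
\end{defi}

The main result of \cite{DK22}, Theorem~1.6 there, states that for a \loja-function $(X_t)$ converges almost surely on $\IC\cap\IL\cap\{|\beta_t|=\cO(t^{-\sigma})\}$ if $\sigma>1$. An example with a rotating drift shows that this fails for $\sigma=1$. Our first theorem gives the exact condition in that setting.

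\begin{theorem}\label{theo1}
Let $F$ be a \loja-function and $(\sigma_t)$ a cooling schedule with $\int_0^\infty\sigma_t\,dt<\infty$. Then a process satisfying (\ref{SDE}) converges to a critical point of $F$, almost surely on $\IC\cap\IL\cap\{|\beta_t|=\cO(\sigma_t)\}$.
\end{theorem}

Both results are proved by showing that $\int|\alpha_t|\,dt<\infty$. For a non-integrable schedule this integral diverges already for the Ornstein--Uhlenbeck process. Our two main theorems show that the Langevin equation converges well beyond this point.

\begin{theorem}\label{theo2}
Let $F$ be a \loja-function with exponent $\theta$, and let $(\sigma_t)$ be a cooling schedule with $\sigma_t=\cO(t^{-\sigma})$, where
$$
\sigma>\max\Bigl\{\frac12,\ \theta-\frac{1-\theta}{d+1}\Bigr\}.
$$
Then a solution of (\ref{Lan}) converges to a critical point of $F$, almost surely on $\IL$. For $\sigma=1$ the conclusion holds for every \loja-function.
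\end{theorem}

For analytic functions the exponent plays no role, and it is enough that the noise $\int_0^t\sigma_s\,dW_s$ itself converges. A function is called \emph{subanalytic} if its graph is a subanalytic set \cite{BM88}. Real analytic functions and semialgebraic functions are subanalytic.

\begin{theorem}\label{theo3}
Let $F$ be real analytic or, more generally, $C^2$ and subanalytic. Let $(\sigma_t)$ be a cooling schedule with
$$
\int_0^\infty\sigma_t^2\,dt<\infty .
$$
Then a solution of (\ref{Lan}) converges to a critical point of $F$, almost surely on $\IL$.
\end{theorem}

The three thresholds are sharp in the following sense.

\begin{theorem}\label{theo4}
\begin{enumerate}
\item[(i)] For every cooling schedule with $\int_0^\infty\sigma_t\,dt=\infty$ there is a process (\ref{SDE}) in $\R^2$ with $|\beta_t|\le\sigma_t$ that diverges almost surely, although $\P(\IC\cap\IL)=1$ for $F(x)=x_2^2/2$.
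\item[(ii)] Let $F(x)=\frac14(|x|^2-1)^2$ on $\R^2$. For every cooling schedule with $\int_0^\infty\sigma_t^2\,dt=\infty$ the solution of (\ref{Lan}) diverges almost surely. Moreover, $\P(\IL)=1$ if $\sigma_t^2=\cO(1/\log t)$.
\item[(iii)] Let $\frac12<\sigma<\theta<1$ and $\sigma_t=(t+1)^{-\sigma}$. In some dimension $d\le C_0/(\theta-\sigma)$, where $C_0$ is an absolute constant, there is a \loja-function with exponent $\theta$ for which every solution of (\ref{Lan}) is almost surely bounded and diverges with positive probability.
\end{enumerate}
\end{theorem}

\begin{rem}
The polynomial in (ii) has exponent $\frac12$, and hence every larger exponent. So the schedule $(t+1)^{-\sigma}$, $\sigma>0$, guarantees convergence of (\ref{Lan}) on $\IL$ for all functions with exponent $\theta$ in all dimensions if and only if $\sigma\ge\theta$ and $\sigma>\frac12$. For fixed $\theta>\frac12$ and large $d$, the critical value of $\sigma$ lies between $\theta-C_0/d$ and $\theta-(1-\theta)/(d+1)$. We do not determine it exactly in a fixed dimension. The proofs of Theorems~\ref{theo2} and~\ref{theo3} use that the noise is isotropic and that the schedule is monotone.
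\end{rem}

Let us compare with earlier work besides \cite{DK22}. For convex $F$, convergence under square integrable noise is due to Maulen-Soto, Fadili and Attouch \cite{MFA22}. Theorem~\ref{theo3} reaches the same condition for (\ref{Lan}) without convexity and without assumptions on the critical set. In discrete time, stochastic gradient descent on \loja\ landscapes with step sizes $n^{-\gamma}$ was shown to converge for $\gamma\in(\frac34,1]$ in \cite{Tad15} and for $\gamma\in(\frac23,1]$ in \cite{DK21,QMM24}. Such step sizes correspond to $\sigma=\gamma/(2-2\gamma)$. Thus $\gamma>\frac23$ is again the condition $\sigma>1$, whereas the condition of Theorem~\ref{theo3} corresponds to square summable step sizes. Simulated annealing \cite{HKS89} uses logarithmic schedules and aims at convergence of $F(X_t)$ in probability to the global minimum.

Theorems~\ref{theo2} and~\ref{theo3} rest on Proposition~\ref{prop:energy}. It says that the paths of (\ref{Lan}) obey a dual form of De Giorgi's energy dissipation inequality (see \cite{AGS08}), up to an error of the order of the temperature $\sigma_t^2/2$ times a logarithm. Its proof uses the change of measure behind the fluctuation theorems of Jarzynski \cite{Jar97} and Seifert \cite{Sei05}. The principle that reversibility controls the drift whatever the potential goes back to Lyons and Zheng \cite{LZ88}. For Theorem~\ref{theo3} we also use resolution of singularities, a standard tool for Gibbs measures at low temperature \cite{Wat09}, and Lipschitz stratifications \cite{Mos85,Par94}. The latter were applied to the subgradient method by Lai and Song \cite{LS25} and by Chzhen and Schechtman \cite{CS26}.

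\begin{nota}
We write $|\cdot|$ for Euclidean and operator norms, $B_R$ for the closed ball of radius $R$ around $0$, $I_k:=[2^k,2^{k+1}]$ and $M_t:=\int_0^t\sigma_s\,dW_s$. The positive constants $c,C$ may change from line to line. In pathwise estimates they may depend on the outcome. They never depend on time or on $k$.
\end{nota}

\section{Proof of Theorem~\ref{theo1}}

Let $F$ be a \loja-function and $R>0$. By compactness, $F$ has finitely many critical values on $B_R$, and for each $\ell\in\R$ there are $c,\delta>0$ and $\theta\in[\frac12,1)$ with
\begin{align}\label{loja}
|f(x)|\ge c|F(x)-\ell|^\theta\qquad\text{for }x\in B_R\text{ with }|F(x)-\ell|\le\delta .
\end{align}
If $F$ has exponent $\theta$, this $\theta$ can be used. We compare the remaining dissipation with the remaining noise, as is done for deterministic perturbations in \cite{HT01}.

\begin{proof}[Proof of Theorem~\ref{theo1}]
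We argue pathwise on the given event and for large $t$. Let $\ell:=\lim F(X_t)$ and
$$
u_t:=F(X_t)-\ell,\qquad G_t:=\int_t^\infty|f(X_s)|^2\,ds,\qquad e_t:=\int_t^\infty\sigma_s^2\,ds+t^{-4/3}.
$$
A monotone integrable schedule is $\cO(1/t)$. Hence $N_t:=\int_0^t\langle f(X_s),\beta_s\,dW_s\rangle$ satisfies $\langle N\rangle_\infty-\langle N\rangle_t\le Ct^{-2}G_t$. By the Dubins--Schwarz theorem, the local $\frac25$-H\"older continuity of Brownian motion and Young's inequality,
$$
|N_\infty-N_t|\le C(t^{-2}G_t)^{2/5}\le\tfrac\rho2G_t+Ct^{-4/3}.
$$
It\^o's formula gives $-u_t\le-\rho G_t+C\int_t^\infty\sigma_s^2\,ds+N_\infty-N_t$. Therefore
$$
G_t\le C\max\{u_t,e_t\}.
$$
Let $A:=\{t:u_t\le e_t\}$, a closed set. For $t\notin A$, (\ref{loja}) yields $|f(X_t)|\ge cG_t^\theta>0$. So $|f(X_t)|\le-CG_t^{-\theta}\dot G_t$, and $|f(X_t)|$ is integrable over the complement of $A$. If $A\cap I_k$ is nonempty, we use the bound on $G$ at its first point and obtain from the Cauchy--Schwarz inequality
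$$
\int_{A\cap I_k}|f(X_t)|\,dt\le C(2^ke_{2^k})^{1/2}\le C\sum_{j\ge k}2^{(k-j)/2}\,2^j\sigma_{2^j}+C2^{-k/6}.
$$
This is summable in $k$ because $\sum_j2^j\sigma_{2^j}<\infty$. Hence $\int_0^\infty|\alpha_t|\,dt<\infty$. The martingale part of $X$ converges on $\IC$, so $X$ converges. The limit is critical by (\ref{basic}).
\end{proof}

\section{A pathwise energy inequality}

In this section and the next two, $X$ solves (\ref{Lan}). For a $C^1$ vector field $\zeta$ on $\R^d$ set
$$
\cD_t\zeta:=\langle\zeta,f\rangle-\tfrac12\sigma_t^2\dv\zeta-\tfrac12|\zeta|^2 .
$$
The next result holds for every $C^2$-function $F$.

\begin{prop}\label{prop:energy}
Suppose that $\sigma_t^2=\cO(t^{-p})$ with $p>0$. Let $A>0$ and, for each large $k$, let $\cZ_k$ be a deterministic set of at most $2^{Ak}$ vector fields of class $C^1$ with $|\zeta|+|\dv\zeta|\le2^{Ak}$. Then, almost surely on $\IL$, for all large $k$, all $\zeta\in\cZ_k$ and all $s\le t$ in $I_k$,
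\begin{align}\label{energy}
F(X_t)-F(X_s)+\int_s^t\cD_r\zeta(X_r)\,dr\le Ck2^{-pk}.
\end{align}
\end{prop}

\begin{proof}
It suffices to work on $\{\sup_t|X_t|\le R\}$ for a fixed $R$. Multiply $F$ and the fields by a smooth cut-off that equals $1$ near $B_R$, and enlarge $A$. By pathwise uniqueness this does not change the solution on that event. So we may assume that $F$ and all fields have compact support. Denote the left-hand side of (\ref{energy}) by $E(s,t)$. In steps 1) to 3) we fix a large $k$, a field $\zeta\in\cZ_k$ and a time $s\in I_k$, and $t$ ranges over $[s,2^{k+1}]$.

1) Let $b:=f-\zeta$ and
\begin{align*}
\log Z_t&:=\int_s^t\frac{\langle(2f-\zeta)(X_r),dW_r\rangle}{\sigma_r}-\int_s^t\frac{|2f-\zeta|^2(X_r)}{2\sigma_r^2}\,dr,\\
S_t&:=\log Z_t+\int_s^t\dv b(X_r)\,dr,\\
S'_t&:=\int_s^t\frac{\langle\zeta(X_r),dW_r\rangle}{\sigma_r}-\int_s^t\frac{|\zeta(X_r)|^2}{2\sigma_r^2}\,dr .
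\end{align*}
Since $dF(X_t)=(-|f|^2+\frac12\sigma_t^2\Delta F)(X_t)\,dt+\sigma_t\langle f(X_t),dW_t\rangle$, expanding the square shows that
$$
E(s,t)=\frac12\int_s^t\sigma_r^2\,d(S+S')_r=\frac12\sigma_t^2(S+S')_t+\frac12\int_{(s,t]}(S+S')_r\,d(-\sigma_r^2).
$$
The measure $d(-\sigma_r^2)$ is nonnegative. Hence, for $\Lambda>0$,
\begin{align}\label{abel}
\sup_tS_t\le\Lambda\ \text{ and }\ \sup_tS'_t\le\Lambda\quad\Longrightarrow\quad\sup_tE(s,t)\le\sigma_s^2\Lambda .
\end{align}
As $e^{S'}$ is a martingale, $\P(\sup_tS'_t\ge\Lambda)\le e^{-\Lambda}$.

2) Let $h(x)$ be the probability of $\{\sup_tS_t\ge\Lambda\}$ for the solution started in $x$ at time $s$. By Girsanov's theorem, under the measure with density process $Z$ this solution has the law of the solution of
$$
Y_t(x)=x+\int_s^tb(Y_r(x))\,dr+M_t-M_s .
$$
At the first time $\tau$ with $S_\tau=\Lambda$ we have $Z_\tau^{-1}=e^{-\Lambda}\exp\int_s^\tau\dv b(X_r)\,dr$. Thus
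$$
h(x)\le e^{-\Lambda}\,\E\Bigl[\sup_tJ_t(x)\Bigr],\qquad J_t(x):=\exp\int_s^t\dv b(Y_r(x))\,dr .
$$
The noise is additive, so for every path of $M$ the map $x\mapsto Y_t(x)$ is a $C^1$-diffeomorphism. By Liouville's formula its Jacobian determinant is $J_t$. It maps $B_R$ into a ball of radius $R':=R+2^k\|b\|_\infty$, so that $\int_{B_R}J_t\,dx\le\vol B_{R'}$. Moreover, $\sup_tJ_t\le1+\|\dv b\|_\infty\int_s^{2^{k+1}}J_t\,dt$. Consequently
$$
\int_{B_R}h\,dx\le e^{-\Lambda}\bigl(1+2^k\|\dv b\|_\infty\bigr)\vol B_{R'}\le e^{-\Lambda}2^{A'k},
$$
where $A'$ does not depend on $k,s,\zeta,\Lambda$.

3) Let $s':=s-\sigma_s^2$, and let $\P'$ be the Girsanov transform of $\P$ that removes the drift on $[s',s]$. Since $\int_{s'}^s\sigma_r^{-2}\,dr\le1$, the density $d\P/d\P'$ has second moment at most $\exp\|f\|_\infty^2$ under $\P'$. Under $\P'$, the increment $X_s-X_{s'}$ is independent of $\mathcal F_{s'}$ and is an isotropic Gaussian with variance at least $\sigma_s^4$ in each coordinate. So $X_s$ has a $\P'$-density bounded by $\sigma_s^{-2d}$. The Markov property, the Cauchy--Schwarz inequality and $h^2\le h$ give
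$$
\P\Bigl(|X_s|\le R,\ \sup_tS_t\ge\Lambda\Bigr)=\E\bigl[(h\mathbf 1_{B_R})(X_s)\bigr]\le C\bigl(\sigma_s^{-2d}e^{-\Lambda}2^{A'k}\bigr)^{1/2}.
$$

4) Fix an integer $N\ge3p+2A$ and let $s$ range over the grid $I_k\cap2^{-Nk}\mathbb Z$. Take $\Lambda:=A''k+2d\log(1/\sigma_s)$. If $A''$ is large, the probabilities in 1) and 3) are summable over all $k$, $\zeta$ and $s$. Also $\sigma_s^2\Lambda\le Ck2^{-pk}$, because $v\log(1/v)$ increases for small $v$. By (\ref{abel}) and the Borel--Cantelli lemma, (\ref{energy}) holds for large $k$ whenever $s$ is a grid point.

For general $s$, let $s^-$ be the last grid point not exceeding $s$. By the Gaussian maximal inequality and the Borel--Cantelli lemma, almost surely $|M_s-M_{s^-}|\le2^{-Nk/3}$ for all large $k$ and all $s\in I_k$. Hence $|E(s^-,s)|\le C2^{-Nk/3}+C2^{(2A-N)k}\le C2^{-pk}$. Since $E(s,t)=E(s^-,t)-E(s^-,s)$, the proof is complete.
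\end{proof}

Take $\zeta=0$ and sum over the intervals $I_k$. This shows that, almost surely on $\IL$,
\begin{align}\label{mono}
F(X_t)\le F(X_s)+Cs^{-p}\log s\qquad\text{for all large $s$ and all }t\ge s .
\end{align}

In Theorems~\ref{theo2} and~\ref{theo3} the schedule is square integrable, so (\ref{basic}) holds on $\IL$. In both cases $F$ has finitely many critical values on each ball. (For subanalytic $F$, the critical set in a ball has finitely many components, each connected by piecewise $C^1$ paths.) Up to a null set, $\IL$ is therefore a countable union of events $\{\sup_t|X_t|\le R,\ F(X_t)\to\ell\}$. After subtracting $\ell$ from $F$, it remains to prove convergence on
$$
\IL_R:=\Bigl\{\sup_{t\ge0}|X_t|\le R,\ F(X_t)\to0\Bigr\}.
$$
On this event, letting $t\to\infty$ in (\ref{mono}) gives
\begin{align}\label{lower}
F(X_s)\ge-Cs^{-p}\log s\qquad\text{for all large }s.
\end{align}

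\section{Proof of Theorem~\ref{theo2}}

We apply Proposition~\ref{prop:energy} twice. Fields that follow the gradient lines give a rate for $F(X_t)$. Constant fields then bound the displacement.

\subsection{A convergence rate for the function value}

\begin{lemma}\label{le:field}
Let $R>0$. There are $c,C>0$ such that for all $g,T\in(0,1]$ there is a smooth vector field $\zeta$ with $|\zeta|+|\dv\zeta|\le C$ and
$$
\langle\zeta,f\rangle-v\dv\zeta-\tfrac12|\zeta|^2\ge c\,g^2\bigl(1+T/g^2\bigr)^{-d-1}\qquad\text{on }B_R\cap\{|f|\ge4g\}
$$
for all $v\in[0,T]$.
\end{lemma}

\begin{proof}
We may assume that $F$ has compact support. Let $H\ge1$ be a Lipschitz constant of $f$, and put $\eps:=g/H$ and $L:=g+2T/g$. For $z$ in the bounded open set $U:=\{|f|>2g\}$, let $\gamma_z$ solve $\gamma'=-f(\gamma)/|f(\gamma)|$ with $\gamma(0)=z$, up to the first time $l_z$ at which $|f(\gamma)|=2g$. This time is finite because $F$ is bounded. Choose a smooth $\phi:\R^d\to[0,1]$ with support in $B_\eps$, with $\phi=1$ on $B_{\eps/2}$ and $|\nabla\phi|\le C/\eps$. Define
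\begin{align*}
m(x)&:=\int_U\int_0^{l_z}e^{-r/L}\phi(x-\gamma_z(r))\,dr\,dz,\\
\xi(x)&:=-\int_U\int_0^{l_z}e^{-r/L}\phi(x-\gamma_z(r))\,\gamma_z'(r)\,dr\,dz .
\end{align*}
Only points with $|z-x|\le r+\eps$ contribute. Hence
$$
|\xi|\le m\le\bar m:=\int_0^\infty e^{-r/L}\vol B_{r+\eps}\,dr\le CL^{d+1},\qquad|\dv\xi|\le C\bar m/\eps .
$$
If $|x-\gamma_z(r)|\le\eps$, then $\langle-\gamma_z'(r),f(x)\rangle\ge2g-H\eps=g$. So $\langle\xi,f\rangle\ge gm$.

Now let $|f(x)|\ge4g$. Then $\phi(x-\gamma_z(l_z))=0$ for all $z$, and integration by parts gives
$$
\dv\xi(x)=\int_U\int_0^{l_z}e^{-r/L}\,\partial_r\bigl[\phi(x-\gamma_z(r))\bigr]\,dr\,dz\le m(x)/L .
$$
Therefore $\langle\xi,f\rangle-v\dv\xi\ge gm/2$ at $x$. The pairs with $|z-x|\le\eps/4$ and $r\le\eps/4$ show that $m(x)\ge c\eps^{d+1}$. For $\zeta:=g\xi/(2\bar m)$, the expression in the lemma is at least
$$
\frac{g^2m}{4\bar m}-\frac{g^2m^2}{8\bar m^2}\ge\frac{g^2m}{8\bar m}\ge c\,g^2(g/L)^{d+1}.\qedhere
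$$
\end{proof}

\begin{prop}\label{prop:rate}
Suppose that (\ref{loja}) holds with $\ell=0$ and that $\sigma_t=\cO(t^{-\sigma})$. Let $\kappa\in(0,2\sigma)$ satisfy
$$
\gamma:=(2\theta-1)\kappa+2(d+1)(\theta\kappa-\sigma)_+<1 .
$$
Then $|F(X_t)|=\cO(t^{-\kappa})$, almost surely on $\IL_R$.
\end{prop}

\begin{proof}
Let $u_j:=\delta2^{-\kappa j}$ and $g_j:=cu_j^\theta/4$, with $c,\delta\le1$ as in (\ref{loja}). Let $\cZ_k$ consist of the fields of Lemma~\ref{le:field} for $T=\sigma_{2^k}^2/2$ and $g=g_1,\dots,g_k$. We apply Proposition~\ref{prop:energy} with $p=2\sigma$. For large $k$ we have $F(X_t)\le\delta$ on $I_k$. Put
$$
\tau_j:=\inf\{t\in I_k:F(X_t)\le u_j\}\wedge2^{k+1},\qquad 0\le j\le k,
$$
so that $\tau_0=2^k$. If $\tau_{j-1}<\tau_j$, then $F(X_{\tau_{j-1}})\le u_{j-1}$, and on $[\tau_{j-1},\tau_j]$ we have $F(X_t)\ge u_j$ and thus $|f(X_t)|\ge4g_j$. By (\ref{energy}),
$$
c\,g_j^2(1+T/g_j^2)^{-d-1}(\tau_j-\tau_{j-1})\le u_{j-1}+Ck2^{-2\sigma k}\le Cu_j .
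$$
It follows that $\tau_j-\tau_{j-1}\le Cu_k^{1-2\theta}(1+Tu_k^{-2\theta})^{d+1}\le C2^{\gamma k}$. Hence $\tau_k\le2^k+Ck2^{\gamma k}<2^{k+1}$ for large $k$, and $F(X_{\tau_k})\le u_k$. Now (\ref{mono}) gives $F(X_t)\le C2^{-\kappa k}$ on $I_{k+1}$. The lower bound follows from (\ref{lower}).
\end{proof}

\subsection{Bounding the displacement}

\begin{proof}[Proof of Theorem~\ref{theo2}]
The assumption on $\sigma$ says that the conditions of Proposition~\ref{prop:rate} hold for $\kappa=1$. Hence they hold for some $\kappa>1$. If $\sigma=1$, this is true whatever the exponent in (\ref{loja}). Let $\lambda:=2^{-(1+\kappa)k/2}$, and let $\cZ_k$ consist of the constant fields $\pm\lambda e_1,\dots,\pm\lambda e_d$, where $(e_i)$ is the standard basis. By (\ref{energy}), almost surely on $\IL_R$, for large $k$ and $s\le t$ in $I_k$,
$$
\Bigl|\int_s^t\langle e_i,f(X_r)\rangle\,dr\Bigr|\le\frac\lambda2\,2^k+\frac{F(X_s)-F(X_t)+Ck2^{-2\sigma k}}{\lambda}\le C2^{-(\kappa-1)k/2}.
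$$
This is summable in $k$, so $\int_0^tf(X_r)\,dr$ converges. Since $M$ converges, so does $X$.
\end{proof}

\section{Proof of Theorem~\ref{theo3}}

In this section $F$ is $C^2$ and subanalytic, and the schedule is square integrable. By monotonicity $\sigma_t^2=\cO(1/t)$, so we may take $p=1$. The displacements over the intervals $I_k$ need no longer be summable, even for $F=0$. We show instead that $F(X_t)$ is integrable in time, and deduce that $\varphi(X_t)$ converges for enough functions $\varphi$.

\subsection{A vector field with bounded divergence}

For a homogeneous polynomial, Euler's identity gives a vector field whose product with $f$ is $F$. The next lemma is a substitute for this identity.

\begin{lemma}\label{le:euler}
Let $R>0$. There are $a\in(0,\frac12)$, $\delta>0$ and a bounded measurable vector field $\xi$ on $\R^d$, with distributional divergence in $L^\infty$, such that almost everywhere on $B_{R+1}\cap\{|F|<\delta\}$
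$$
\langle\xi,f\rangle\ge|F|\qquad\text{and}\qquad|\xi|\le C|F|^a .
$$
\end{lemma}

\begin{proof}
Call a function \emph{monomial} if it has the form $e(y)y^\mu$ with $\mu\in\N_0^d$ and $e$ analytic without zeros. By unique factorisation, analytic factors of a monomial germ are monomial. We use three known facts.
\begin{itemize}
\item A compact subanalytic set is the image of a compact analytic manifold of the same dimension under an analytic map \cite[Theorem~0.1]{BM88}.
\item For a nonzero analytic germ $G$ at a point of $\R^d$, there is a proper analytic map $\pi'$ from a $d$-dimensional manifold onto a neighbourhood of that point such that $G\circ\pi'$ and $\det D\pi'$ are both monomial in suitable coordinates centred at any given point of the manifold (\cite{Hir64}; see \cite[Theorem~2.3]{Wat09}).
\item The fibres of an analytic map restricted to a compact cube have a uniformly bounded number of connected components \cite[Theorem~3.14]{BM88}.
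\end{itemize}
Apply the first fact to the graph of $F$ over $B_{R+1}$. We get an analytic map $\pi_1$ from a compact manifold onto $B_{R+1}$ such that $F\circ\pi_1$ is analytic. Discard the components on which $F\circ\pi_1$ vanishes identically or $\pi_1$ has nowhere rank $d$. On the others, apply the second fact locally to $(F\circ\pi_1)\det D\pi_1$. By compactness we obtain finitely many analytic maps $\pi$, each defined near a cube $Q=[-r,r]^d$, with
$$
F\circ\pi=e(y)y^\mu,\qquad D:=\det D\pi=\tilde e(y)y^\nu,
$$
such that the sets $\pi(\frac12Q)$ cover $B_{R+1}\cap\{F\ne0\}$ up to a null set. We take the cubes so small that $|y_j\partial_je/e|\le\frac12$ on $Q$. For small $\delta$, the images of the maps with $\mu=0$ do not meet $\{|F|<\delta\}$, and we discard these maps too.

Fix one of the remaining maps. Let $J:=\{j:\mu_j\ge1\}$ and $Q^*:=\{y\in Q:y_1\cdots y_d\ne0\}$. Let $\chi\ge0$ be smooth, supported in the interior of $Q$ and equal to $2$ on $\frac12Q$. On $Q^*$ define the vector field
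$$
\eta:=\sgn(F\circ\pi)\,\chi\sum_{j\in J}w_j\,y_j\,\partial_j,\qquad w_j:=\frac{y_j^{-2}}{\sum_{i\in J}y_i^{-2}} .
$$
Then
\begin{align}\label{eta1}
\langle\eta,\nabla(F\circ\pi)\rangle=\chi\,|F\circ\pi|\sum_{j\in J}w_j\Bigl(\mu_j+\frac{y_j\partial_je}{e}\Bigr)\ge\frac\chi2\,|F\circ\pi|
\end{align}
and
\begin{align}\label{eta2}
|\eta|\le C\min_{j\in J}|y_j|\le C|F\circ\pi|^{1/(\mu_1+\dots+\mu_d)} .
\end{align}
The functions $y_j\partial_jw_j=-2w_j(1-w_j)$ and $y_j\partial_jD/D$ are bounded. Therefore $|\dv(|D|\eta)|\le C|D|$ on $Q^*$.

On $Q^*$ the map $\pi$ is a local diffeomorphism. By the third fact, each $x$ has a uniformly bounded number of preimages in $Q^*$. Put
$$
\xi_\pi(x):=\sum_{y\in Q^*:\,\pi(y)=x}D\pi(y)\,\eta(y).
$$
For $\psi\in C_c^\infty(\R^d)$, the area formula and integration by parts give
\begin{align*}
\Bigl|\int\langle\xi_\pi,\nabla\psi\rangle\,dx\Bigr|&=\Bigl|\int_{Q^*}\langle\eta,\nabla(\psi\circ\pi)\rangle\,|D|\,dy\Bigr|\\
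&\le C\int_{Q^*}|\psi\circ\pi|\,|D|\,dy\le C\int|\psi|\,dx .
\end{align*}
There are no boundary terms, since the $j$th component of $\eta$ tends to $0$ as $y_j\to0$. Thus $\dv\xi_\pi\in L^\infty$. By (\ref{eta1}) and (\ref{eta2}), the sum $\xi$ of the fields $\xi_\pi$ has the required properties if $a$ is small.
\end{proof}

\subsection{Integrability of the function value}

\begin{prop}\label{prop:int}
Almost surely on $\IL_R$, one has $\int_0^\infty|F(X_t)|\,dt<\infty$.
\end{prop}

\begin{proof}
Let $\xi_k$ be the mollification of $\xi$ at scale $2^{-k/a}$. Then $|\xi_k|+|\dv\xi_k|\le C$. For large $k$, on $B_R\cap\{|F|\le\delta/2\}$,
$$
\langle\xi_k,f\rangle\ge|F|-C4^{-k},\qquad|\xi_k|^2\le C|F|^{2a}+C4^{-k}.
$$
Let $\lambda:=2^{-(1-a)k}$. By Young's inequality and $(1-a)/(1-2a)\ge1+a$,
$$
\lambda|\xi_k|^2\le|F|+C\lambda^{1/(1-2a)}+C4^{-k}\le|F|+C2^{-(1+a)k}.
$$
Hence, on the same set,
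$$
\cD_t(\lambda\xi_k)\ge\lambda\bigl(\tfrac12|F|-C\sigma_t^2-C2^{-(1+a)k}\bigr).
$$
Let $E_k:=\int_{I_k}|F(X_t)|\,dt$. Proposition~\ref{prop:energy} with $\cZ_k=\{\lambda\xi_k\}$ gives, for large $k$,
$$
\tfrac12E_k\le C\int_{I_k}\sigma_t^2\,dt+C2^{-ak}+\lambda^{-1}\bigl(F(X_{2^k})-F(X_{2^{k+1}})+Ck2^{-k}\bigr).
$$
Averaging (\ref{mono}) over $s\in I_{k-1}$ shows that $F(X_{2^k})\le2^{1-k}E_{k-1}+Ck2^{-k}$. By (\ref{lower}), $-F(X_{2^{k+1}})\le Ck2^{-k}$. Thus
$$
E_k\le C\int_{I_k}\sigma_t^2\,dt+Ck2^{-ak}+4\cdot2^{-ak}E_{k-1}.
$$
The first two terms are summable, and the coefficient of $E_{k-1}$ is eventually below $\frac12$. So $\sum_kE_k<\infty$.
\end{proof}

\subsection{Convergence of the process}

We need the following consequence of the theory of Lipschitz stratifications, which is derived in Appendix~\ref{app}. Here $C^{1,1}$ denotes the functions with a globally Lipschitz gradient.

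\begin{lemma}\label{le:test}
For distinct $x_1,x_2\in B_R$ there is $\varphi\in C^{1,1}(\R^d)$ with $\varphi(x_1)\ne\varphi(x_2)$ and $|\langle\nabla\varphi,f\rangle|\le C|F|$ on $B_R$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo3}]
Let $\varphi$ be as in Lemma~\ref{le:test}. Its mollifications have uniformly bounded Hessians. Applying It\^o's formula to them and passing to the limit, we get, almost surely for all $s\le t$,
$$
\Bigl|\varphi(X_t)-\varphi(X_s)+\int_s^t\langle\nabla\varphi,f\rangle(X_r)\,dr-\int_s^t\langle\nabla\varphi(X_r),dM_r\rangle\Bigr|\le C\int_s^t\sigma_r^2\,dr .
$$
On $\IL_R$ the first integral converges absolutely as $t\to\infty$, by Proposition~\ref{prop:int}. The stochastic integral converges because its total quadratic variation is finite. Hence $\varphi(X_t)$ converges almost surely on $\IL_R$.

The open sets $\{(x_1,x_2):\varphi(x_1)\ne\varphi(x_2)\}$ cover the complement of the diagonal in $B_R\times B_R$. So countably many of the functions $\varphi$ separate the points of $B_R$. Almost surely on $\IL_R$, all of them converge along $X$. Then $X$ has only one accumulation point, and this point is critical by (\ref{basic}).
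\end{proof}

\section{Optimality of Theorems~\ref{theo1}, \ref{theo2} and~\ref{theo3}}

We now prove Theorem~\ref{theo4}. We use two elementary facts about a real function $u_t=u_0+\int_0^ta_s\,ds+m_t$ with $m$ continuous and $m_0=0$.
\begin{enumerate}
\item[(A)] If $u_ta_t\le0$ whenever $|u_t|\ge1$, then $\sup|u|\le\max\{1,|u_0|\}+\sup m-\inf m$.
\item[(B)] Suppose that $|m_t-m_s|\le\eta$ for $|t-s|\le1$, and that $a_t\ge\eta$ whenever $u_t\in[v,w]$, where $w-v>\eta$. Then $u$ does not cross $[v,w]$ downwards.
\end{enumerate}
For (A), consider the last visit to $[-1,1]$. For (B), during a crossing of duration $\Delta$ the increment of $u$ would be at least $\Delta\eta-(\Delta+1)\eta=-\eta$.

\begin{proof}[Proof of Theorem~\ref{theo4} (i)]
The schedule $\tilde\sigma_t:=\min\{\sigma_t,1/(t+1)\}$ is square integrable. It is not integrable, since either it eventually equals $\sigma_t$, or $\int_{t/2}^t\tilde\sigma_s\,ds\ge t/(2t+2)$ for arbitrarily large $t$. With a real Brownian motion $W$, let
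$$
dY_t=-Y_t\,dt+\tilde\sigma_t\,dW_t,\qquad Y_0=0,\qquad X_t:=\Bigl(\sin\int_0^t|Y_s|\,ds,\ Y_t\Bigr).
$$
Then $\langle f(X_t),-\alpha_t\rangle=|f(X_t)|^2$ and $|\alpha_t|\le\sqrt2\,|f(X_t)|$, and $Y$ is bounded by (A). So $\P(\IC\cap\IL)=1$.

For $t\ge1$, $Y_t$ is a centred Gaussian with variance at least $\tilde\sigma_t^2/4$. Hence, for every event $\Omega_0$ of positive probability, $\E[|Y_t|\mathbf 1_{\Omega_0}]\ge c\tilde\sigma_t$, with $c$ depending only on $\P(\Omega_0)$. Integrating in $t$ shows that $\{\int_0^\infty|Y_t|\,dt\le K\}$ is a null set for every $K$. So the first coordinate of $X$ diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo4} (ii)]
Apply (B) to each coordinate and to its negative. This shows that the solution is global, and that it is bounded if the increments of $M$ over time intervals of length at most $1$ are bounded. By the Borel--Cantelli lemma, the latter holds almost surely when $\sigma_t^2=\cO(1/\log t)$.

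On a closed disc not containing $0$, a branch of the argument is harmonic and its gradient is orthogonal to $f$. If $X$ stayed in the disc from some integer time on, its argument would from then on follow a continuous local martingale with infinite quadratic variation $\int\sigma_t^2|X_t|^{-2}\,dt$. Such a path is almost surely unbounded, whereas the branch is bounded. Using countably many discs, we exclude every limit other than $0$. In the unit disc, $|X_t|^2$ has drift at least $2\sigma_t^2$, and its quadratic variation grows at rate at most $4\sigma_t^2$. On $\{X_t\to0\}$ the law of large numbers for martingales would give $|X_t|^2\to\infty$. So this event is null too.
\end{proof}

The example for (iii) is a slope interrupted by low walls, each with a small hole. The holes let the gradient lines through, so that the \loja\ inequality holds. The diffusion is slow to find them, so the walls are entropy barriers in the sense of \cite{Zwa92}. The delay gives a weak lateral force the time to move the process back and forth.

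\begin{proof}[Proof of Theorem~\ref{theo4} (iii)]
1) \emph{The function.} Put
$$
N:=\frac1{1-\theta},\qquad q:=1+\frac\theta\sigma,\qquad r:=\Bigl(\frac q2\Bigr)^{1/4},\qquad b:=\frac\sigma r .
$$
Then $2<q<\min\{3,N\}$ and $1/N<2\sigma/q<b<\sigma$. Let $m$ be the least integer with $mb(r-1)/r^2\ge4$, and let $d:=m+5$. Since $q-2\ge\theta-\sigma$, we have $d\le C_0/(\theta-\sigma)$. Set
$$
t_j:=2^{r^j},\qquad a_j:=t_j^{-1/N},\qquad\eps_j:=t_j^{-b}.
$$
Choose $j_0$ such that the intervals $[a_j-\eps_j,a_j+\eps_j]$, $j\ge j_0$, are disjoint subsets of $(0,1)$. Let $\psi\ge0$ be smooth and supported in $(-1,1)$, with $\psi'\le-1$ on $[\frac14,\frac12]$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $y\ne0$ let $h(y):=\sin\log\log\log(e^e+1/|y|)$. Then $|yh'(y)|\le1$ and $y^2h''(y)$ is bounded. For $(u,y,z)\in\R\times\R\times\R^{m+3}$ define
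$$
F(u,y,z):=|y|^N\bigl(1+(u-h(y))^2\bigr)+|z|^q+\sum_{j\ge j_0}\frac{\eps_j^2}j\,\psi\Bigl(\frac{y-a_j}{\eps_j}\Bigr)\chi\Bigl(\frac{|z|}{\eps_j}\Bigr),
$$
where the first term is $0$ for $y=0$. The first two terms are $C^2$ because $N,q>2$. The terms of the series, which are the walls, have disjoint supports and $C^2$-norms $\cO(1/j)$. So $F$ is $C^2$.

We claim that $|f|\ge cF^\theta$ on every ball. Note that $N\theta=N-1$ and $q\theta\ge q-1$. The $y$-derivative of the first term has modulus at least $(N-1)|y|^{N-1}$. This proves the claim outside the sets $\{|y-a_j|<\eps_j,\ |z|>\eps_j\}$, since there the walls and their gradients vanish. In the $j$th of these sets, the radial derivative in $z$ is at least $q|z|^{q-1}$, while
$$
F^\theta\le C\bigl(t_j^{-\theta}+|z|^{q\theta}+\eps_j^{2\theta}\bigr)\le C|z|^{q-1}.
$$
Here we used $t_j^{-\theta}\le\eps_j^{q-1}$ and $2\theta\ge q-1$. Thus $F$ has exponent $\theta$, and $0$ is its only critical value.

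Fact (A) applies to every coordinate of the solution $X=(U,Y,Z)$. Hence $X$ is global and almost surely bounded.

2) \emph{The holes are missed.} Let $J$ be large. Since the noise is nondegenerate, $X_{t_J}$ lies in the open set $\{|u|<1,\ y>1,\ |z|>1\}$ with positive probability. We condition on this event. For $j\ge J$ let
$$
V_j(z):=|z|^{-m}\bigl(1-\chi(2|z|/\eps_{j-1})\bigr).
$$
On $\{2\eps_j\le|z|\le\eps_{j-1}\}$ no wall depends on $z$, so the drift of $Z$ is $-q|z|^{q-2}z$ there. On the part where $|z|\le\eps_{j-1}/2$, the generator applied to $V_j$ equals
$$
m|z|^{-m-2}\bigl(q|z|^q-\tfrac12\sigma_t^2\bigr).
$$
This is negative for $t\le t_{j+1}$, because $\eps_{j-1}^q=t_{j+1}^{-2\sigma r}$ and $r>1$. For $|z|\ge\eps_{j-1}/2$, the generator applied to $V_j$ is at most $C\eps_{j-1}^{-m-2}$. Since $V_j(Z_{t_J})=0$, optional stopping gives
$$
\P\bigl(|Z_t|\le2\eps_j\text{ for some }t\in[t_J,t_{j+1}]\bigr)\le Ct_{j+1}\,\eps_{j-1}^{-2}\Bigl(\frac{\eps_j}{\eps_{j-1}}\Bigr)^m\le\frac C{t_{j+1}}.
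$$
The last step uses $\eps_j/\eps_{j-1}=t_{j+1}^{-b(r-1)/r^2}$ and the choice of $m$. The constant does not depend on $j$ or $J$.

3) \emph{The walls are not climbed.} By step 2), the inequality $b<\sigma$ and Gaussian tail bounds, the following hold simultaneously with probability at least $\frac12$ if $J$ is large:
\begin{itemize}
\item $|Z_t|>2\eps_j$ for all $j\ge J$ and $t\in[t_j,t_{j+1}]$;
\item $|M_t-M_s|\le\eps_j/(2j)$ for all $j\ge J$ and $t_j\le s\le t\le s+1$;
\item $|M_t-M_s|\le1$ for all $s,t\ge t_J$, and hence $|U_t|\le2$ for $t\ge t_J$ by (A).
\end{itemize}
We work on this event. If $t\in[t_j,t_{j+1}]$ and $Y_t\in[a_j+\eps_j/4,a_j+\eps_j/2]$, then the drift of $Y$ is at least $\eps_j/j-Ct_j^{-\theta}\ge\eps_j/(2j)$. By (B) and induction on $j$, we get $Y_t>a_j$ on $[t_j,t_{j+1}]$ for all $j\ge J$. Together with Proposition~\ref{prop:rate} for a small $\kappa>0$, this gives
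$$
t^{-1}\le Y_t^N\le F(X_t)\le Ct^{-\kappa}\qquad\text{for large }t.
$$

4) \emph{Divergence.} By these bounds $\log\log(1/Y_t)=\log\log t+\cO(1)$, and so $h(Y_t)-\sin\log\log\log t\to0$. Suppose that $U$ converges. Then so does $\int^tY_s^N(U_s-h(Y_s))\,ds$, because $M$ converges. On the other hand, there are arbitrarily late intervals $[t,2t]$ on which $U_s-h(Y_s)$ has constant sign and modulus at least $\frac12$. Each of them changes the integral by at least $\frac12\log2$. This is a contradiction.
\end{proof}

\appendix
\section{Construction of the test functions}\label{app}

We use three known results.

\smallskip
\noindent\textbf{Lipschitz stratifications} (\cite[Theorem~1.4]{Par94} and \cite[Proposition~1.5]{Par88}; see also \cite{NV16}). Let $S\subset\R^n$ be compact and subanalytic, and let finitely many compact subanalytic subsets of $S$ be given. There are compact subanalytic sets $S^0\subset\dots\subset S^n=S$ with the following properties. The set $S^0$ is finite, and $S^j\setminus S^{j-1}$ is empty or a smooth $j$-dimensional manifold. The connected components of these sets are the \emph{strata}, and each given subset is a union of strata. Call a vector field \emph{tangent} if at each point it is tangent to the stratum through that point; in particular it vanishes on $S^0$. If $S^0\ne\emptyset$, there is $C$ such that every tangent $L$-Lipschitz field on a compact set $K$ with $S^{j-1}\subset K\subset S^j$, $j\ge1$, extends to a tangent $CL$-Lipschitz field on $S^j$.

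\smallskip
\noindent\textbf{Quasiconvex pieces} \cite{Kur92}. A bounded subanalytic subset of $\R^n$ is a finite union of sets $P$ in which any two points $x,y$ are joined by a curve in $P$ of length at most $C|x-y|$.

\smallskip
\noindent\textbf{The Whitney--Glaeser extension theorem} \cite{Gla58}, in a special case. Let $K\subset\R^n$ be bounded, and let $\nu:K\to\R^n$ be Lipschitz with $|\langle\nu(x),y-x\rangle|\le C|x-y|^2$ for $x,y\in K$. Then there is $\Psi\in C^{1,1}(\R^n)$ with $\Psi=0$ and $\nabla\Psi=\nu$ on $K$.

\begin{proof}[Proof of Lemma~\ref{le:test}]
Let $S\subset\R^{d+1}$ be the union of $B_R\times\{0\}$ and the graph of $F$ over $B_R$. Take a Lipschitz stratification in which these two sets and the singletons $\{(x_1,0)\}$ and $\{(x_2,0)\}$ are unions of strata. The two points then lie in $S^0$. Choose $\Phi\in C_c^\infty(\R^{d+1})$ with $\Phi(x_1,0)\ne\Phi(x_2,0)$ and $\nabla\Phi=0$ on $S^0$. We modify $\Phi$ within $C^{1,1}$, in finitely many steps and without changing its values on $S^0$, until $\nabla\Phi$ is tangent on $S$.

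Let $j\ge1$, and let $P_1,\dots,P_l$ be quasiconvex pieces of $S^j\setminus S^{j-1}$. Suppose that $\nabla\Phi$ is tangent on $K:=S^{j-1}\cup P_1\cup\dots\cup P_{i-1}$. For $x\in S^j\setminus S^{j-1}$, let $r(x):=\dist(x,S^{j-1})$, and let $Q_x$ be the orthogonal projection onto the normal space at $x$. The field that vanishes on $S^{j-1}$ and equals a unit tangent vector $v$ at $x$ is $1/r(x)$-Lipschitz. Extending it shows that $|Q_yv|\le C|x-y|/r(x)$. As the tangent spaces have equal dimension, it follows that
\begin{align}\label{proj}
|Q_x-Q_y|\le C|x-y|/r(x)\qquad\text{for }x,y\in S^j\setminus S^{j-1}.
\end{align}
Define $\nu(x):=Q_x\nabla\Phi(x)$ on $S^j\setminus S^{j-1}$ and $\nu:=0$ on $S^{j-1}$. Extend $\nabla\Phi|_{S^{j-1}}$ to a tangent Lipschitz field $\xi$ on $S^j$, and put $w:=\nabla\Phi-\xi$. Then $w$ is Lipschitz, $|w(x)|\le Cr(x)$ and $\nu(x)=Q_xw(x)$. So $|\nu(x)|\le Cr(x)$, and by (\ref{proj}) the field $\nu$ is Lipschitz on $S^j$.

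We check that $|\langle\nu(x),y-x\rangle|\le C|x-y|^2$ on $K\cup P_i$. If one of the points lies in $K$, this holds because $\nu$ is Lipschitz and vanishes on $K$. If $x,y\in P_i$, join them by a unit speed curve $\gamma$ in $P_i$ of length at most $C|x-y|$. Since $Q_\gamma\gamma'=0$ almost everywhere, (\ref{proj}) gives
$$
|\langle\nu(x),y-x\rangle|=\Bigl|\int\langle\nu(x),(Q_x-Q_{\gamma(s)})\gamma'(s)\rangle\,ds\Bigr|\le C|x-y|^2 .
$$
Let $\Psi$ be the Whitney--Glaeser extension for $\nu$ on $K\cup P_i$. Then $\Phi-\Psi$ agrees with $\Phi$ on $S^0$ and has a tangent gradient on $K\cup P_i$. This completes the induction.

For the final function $\Phi$ and $x\in B_R$, tangency to the two parts of $S$ gives
$$
\partial_{d+1}\Phi(x,0)=0,\qquad\partial_{d+1}\Phi(x,F(x))=\langle\nabla_x\Phi(x,F(x)),f(x)\rangle .
$$
The gradients of $\Phi$ at $(x,0)$ and $(x,F(x))$ differ by at most $C|F(x)|$. Hence $\varphi:=\Phi(\cdot,0)$ satisfies $|\langle\nabla\varphi,f\rangle|\le C|F|$ on $B_R$.
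\end{proof}

\end{document}
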